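# Hadamard states for Casimir systems with arbitrary moving walls, and a sharp criterion for local quasi-equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the Klein–Gordon field in the region swept out by an arbitrary open set under a smooth timelike flow in a globally hyperbolic spacetime. The wall need have no regularity, and the boundary conditions include Dirichlet, Neumann, mixed and time-dependent Robin conditions. We prove that pure quasi-free Hadamard states always exist, and we express their wavefront set through that of the commutator. We then show that all quasi-free Hadamard states are locally quasi-equivalent up to the wall if and only if a polynomial Weyl bound holds. This bound holds for every Dirichlet wall.

## 1. Introduction

**Known results.** Dappiaggi, Nosari and Pinamonti [DNP] treat one or two static, parallel Dirichlet planes in Minkowski space. They construct a causal, F-local algebra with the time-slice property. By the method of images they obtain vacuum and KMS Hadamard states, and they compute their wavefront sets.

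Later work constructed Green operators for static boundaries [DDF], and Hadamard states on asymptotically anti-de Sitter spacetimes [Wr, GW, DM] and on the Robin half-space [CDJS]. The strongest results I know for walls at finite distance are the following two. Both concern globally hyperbolic spacetimes with *smooth* timelike boundary.

- Contini and Strohmaier [CS] formulate a Hadamard condition up to the boundary and construct pure quasi-free Hadamard states for the Dirichlet condition.
- Costeri, Dappiaggi and Juárez-Aubry [CDJ] construct Green operators for Robin conditions. They compute the wavefront set of the commutator when the boundary is infinitesimally convex and reflections are locally finite. Their existence theorem for states also needs spectral assumptions and a deformation to a static spacetime that preserves the geometric hypotheses. They raise the question of removing the limitations of this deformation argument.

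Without walls, Verch [Ve] proved that quasi-free Hadamard states are locally quasi-equivalent. For accelerated rectangular cavities, Friis, Lee and Louko [FLL] checked unitarity of the evolution perturbatively.

**What is new.**

1. Theorems 1 and 2 give the algebra and Hadamard states with no regularity assumption on the wall. Edges, corners, finite plates, cusps and fractal walls are allowed, at rest or in motion.
2. For smooth walls, Theorem 2 gives Neumann and Robin Hadamard states with no convexity, finite-reflection, spectral or deformability hypothesis.
3. Theorem 3 gives a necessary and sufficient condition for Verch's theorem to hold in regions that meet the wall. To my knowledge, sufficiency is new even in the setting of [CS]. It implies non-perturbative unitarity of the dynamical Casimir effect in bounded Dirichlet cavities of any shape.

**Method.** All microlocal analysis is done in the time variable. Space enters only through the energy space and its dual.

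Several ideas are borrowed. Hilbert-space-valued distributions are used as in [SVW], and the idea of propagating only the sign of the frequency appears in [CS]. Regularity relative to the energy space is used in [Va, Wr, GW]. Exponentially weighted estimates are standard for hyperbolic boundary problems [BS]. The stationary construction is modelled on [K], and the deformation argument is that of [FNW].

## 2. Setting and results

### 2.1 Casimir systems

Let $\Sigma$ be a smooth $n$-manifold, possibly with boundary, and let $M=\mathbb R\times\Sigma$. Let $g$ be a smooth metric on $M$ of signature $(-,+,\dots,+)$ such that:

- **(G1)** $\partial_t$ is timelike and future-directed, and the slices $\{t\}\times\Sigma$ are spacelike.
- **(G2)** $J^\pm(\mathcal K)\cap(I\times\Sigma)$ is relatively compact for all compact $\mathcal K\subset M$ and $I\subset\mathbb R$.

Causal curves are taken locally Lipschitz. The sets in (G2) are then compact, by Arzelà–Ascoli and convexity of the cones.

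Let $q\in C^\infty(M;\mathbb R)$. Let $\Omega\subset\Sigma\setminus\partial\Sigma$ be **any open set**, and put $Z=\mathbb R\times\Omega$.

This covers moving walls. On a globally hyperbolic spacetime with Cauchy temporal function $t$, any smooth timelike field $X$ with $Xt=1$ equals $\partial_t$ in its flow coordinates. By [AFS, Thm 1.1], it also covers every globally hyperbolic spacetime with timelike boundary, with $\Omega=\Sigma\setminus\partial\Sigma$.

Fix a complete Riemannian metric on $\Sigma$, with volume $dx$, and put $H=L^2(\Omega)$. Let $V\subset H^1(\Omega)$ be a closed subspace that contains $C_c^\infty(\Omega)$ and is invariant under conjugation and under multiplication by $C_c^\infty(\Sigma)$.

This multiplication defines supports, as closed subsets of $\Sigma$, for elements of $V$ and of its dual $V^*$. For compact $K\subset\Sigma$, let $V_K\subset V$ and $V^*_K\subset V^*$ consist of the elements supported in $K$. Put $V_c=\bigcup_KV_K$. Only $V_c$ will matter, so the auxiliary metric can be changed freely.

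A *wall term* is a family $r_t$ of real symmetric bilinear forms on $V_c$ such that:

- **(R1)** $r_t(\psi u,v)=r_t(u,\psi v)$ for $\psi\in C^\infty(\Sigma)$, and $r_t(u,v)=0$ for $v\in C_c^\infty(\Omega)$.
- **(R2)** On each $V_K$, $r_t$ is a smooth family of bounded forms. For every $\epsilon>0$, locally uniformly in $t$,
$$|r_t(u,\bar u)|\le\epsilon\|u\|_V^2+C_\epsilon\|u\|_H^2 .$$

We call $(g,q,\Omega,V,r)$ a **Casimir system**.

With $r=0$, the choices $V=H_0^1(\Omega)$ and $V=H^1(\Omega)$ give Dirichlet and Neumann conditions on any $\Omega$. Intermediate spaces give mixed conditions. If $\Omega$ is Lipschitz, $r_t=\int_{\partial\Omega}\kappa_t\,uv$ gives Robin conditions. Here $\kappa_t$ is real, of any sign, and smooth in $t$ with values in $L^\infty_{\rm loc}$; the trace inequality gives (R2).

### 2.2 The field algebra

The pairings $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ are bilinear. Inner products $(\cdot|\cdot)$ are antilinear in the first entry. Define $P$ by
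$$\langle Pu,v\rangle=\mathcal S(u,v):=\int_Z\big(g^{-1}(du,dv)+quv\big)\,d\mathrm{vol}_g+\int r_t(u,v)\,dt .$$

Write $d\mathrm{vol}_g=w\,dt\,dx$, $\rho=-wg^{00}$ and $B=wg^{0i}\partial_i$, and set
$$\langle A(t)u,v\rangle=\mathfrak a_t(u,v)=\int_\Omega w\,(g^{ij}\partial_iu\,\partial_jv+quv)\,dx+r_t(u,v).$$
Then
$$P=\partial_t\rho\,\partial_t-\partial_tB+B^T\partial_t+A. \tag{1}$$
By (G1), $\rho>0$ and $(g^{ij})$ is positive definite. Hence $\mathfrak a_t+c$ is coercive on $V_K$ for large $c$, locally uniformly in $t$.

Put
$$\mathcal D=\bigcup_KC_c^\infty(\mathbb R;V_K),\qquad \mathcal T=\bigcup_KC_c^\infty(\mathbb R;V_K^*).$$
Let $\mathcal T_{\mathcal K}$ denote the elements of $\mathcal T$ supported in $\mathcal K\subset M$. Ordinary test functions, including those whose support meets the wall, define elements of $\mathcal T$ through $f\mapsto f\,d\mathrm{vol}_g$.

A function $\mathbb R\to V$ is *spatially compact* if on each bounded interval it takes values in some $V_K$.

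**Theorem 1.** *For $f\in\mathcal T$ there is a unique smooth, spatially compact solution $G_\pm f:\mathbb R\to V$ of $Pu=f$ that vanishes for $\mp t\gg0$. It is supported in $J^\pm(\operatorname{supp}f)$. The map $E=G_--G_+$ has kernel $P\mathcal D$, and $E(f,h)=\langle f,Eh\rangle$ is antisymmetric.*

*Let $\mathcal A$ be the unital $*$-algebra generated by symbols $\phi(f)$, linear in $f\in\mathcal T$, subject to*
$$\phi(f)^*=\phi(\bar f),\qquad\phi(P\mathcal D)=0,\qquad[\phi(f),\phi(h)]=iE(f,h).$$
*Then $\mathcal A$ is causal and is generated by the fields in any open time slab. It is also F-local: on every open $O\subset Z$ that is causally convex in $M$, the form $E$ is the commutator function of the globally hyperbolic spacetime $O$.*

### 2.3 Hadamard states

For Hilbert-space-valued functions of $t$, set $\hat f(\tau)=\int e^{i\tau t}f(t)\,dt$ and
$$\|f\|_{a,b}^2=\int_0^\infty\langle\tau\rangle^{2a}\|\hat f(\tau)\|^2d\tau+\int_{-\infty}^0\langle\tau\rangle^{2b}\|\hat f(\tau)\|^2d\tau,\qquad\|f\|_s=\|f\|_{s,s}.$$
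We use the $V^*$ norm for sources and the $V$ norm for solutions. By Peetre's inequality, multiplication by an operator-valued $C_c^\infty$ function of $t$ is bounded in these norms.

**Definition.** A state $\omega$ on $\mathcal A$ is *Hadamard* if for every compact $\mathcal K\subset M$ there is $a\ge 0$ such that
$$\omega\big(\phi(f)^*\phi(f)\big)^{1/2}\le C_b\|f\|_{a,b}\qquad\text{for all }b\in\mathbb R,\ f\in\mathcal T_{\mathcal K}. \tag{H}$$

Since $\mathcal K$ may meet the wall, this is a positive-frequency condition up to the wall. It plays the role of the $b$-wavefront condition of [CS], which needs a smooth boundary.

Write $\omega_2(f,h)=\omega(\phi(f)\phi(h))$. Let $\mathcal N^\pm$ be the set of null covectors $k$ over $Z$ with $\mp k(\partial_t)>0$, so that $\mathcal N^+$ is future-pointing.

**Theorem 2.** *For every Casimir system the following hold.*

**(a)** *There is a pure quasi-free Hadamard state.*

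**(b)** *Suppose $g,q,r$ do not depend on $t$, and*
$$\|\psi u\|_V^2\le C_\psi\,\mathfrak a(u,\bar u)\qquad(u\in V_c,\ \psi\in C_c^\infty(\Sigma)). \tag{St}$$
*Then there are a pure quasi-free Hadamard ground state and a quasi-free Hadamard KMS state at every positive temperature.*

**(c)** *Every Hadamard state satisfies, on $Z\times Z$,*
$$WF(\omega_2)=WF(E)\cap(\mathcal N^+\times\mathcal N^-).$$
*In particular it satisfies Radzikowski's condition [R] on every $O$ as in Theorem 1. For each compact $\mathcal K\subset M$ there is $R_0$ such that all $(k,k')\in WF(\omega_2)$ over $\mathcal K\times\mathcal K$ obey*
$$R_0^{-1}\le|k(\partial_t)/k'(\partial_t)|\le R_0 .$$

**(d)** *For two Hadamard states, $D=\omega_2-\omega_2'$ is smooth on $Z\times Z$. For every compact $\mathcal K\subset M$ and every $N$,*
$$|D(f,h)|\le C\|f\|_{-N}\|h\|_{-N}\qquad(f,h\in\mathcal T_{\mathcal K}). \tag{2}$$

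By Hardy's inequality, (St) holds for every static Dirichlet region in Minkowski space with $n\ge3$ and constant $q\ge0$. This includes both systems of [DNP].

When $WF(E)$ is known to be the broken null geodesic relation, as for parallel plates or in [CDJ, Thm 3.20], part (c) gives the wavefront set of [DNP] and [CDJ]. I do not give a geometric description of $WF(E)$ for rough walls.

### 2.4 Quasi-equivalence

Quasi-free states are also states on the Weyl algebra of the real part of $\mathcal T/P\mathcal D$, and purity refers to that algebra. Two such states are *locally quasi-equivalent* if, for every compact $\mathcal K\subset M$, their restrictions to the Weyl algebra generated by $\mathcal T_{\mathcal K}$ have quasi-equivalent GNS representations.

Define the counting function
$$n_K(\lambda)=\sup\{\dim L:\ L\subset V_K\text{ a subspace on which }\|v\|_V\le\lambda\|v\|_H\}.$$

**Theorem 3.** *The following are equivalent.*

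- **(W)** *For every compact $K\subset\Sigma$ there are $C,d$ with $n_K(\lambda)\le C\lambda^d$ for $\lambda\ge1$.*
- **(Q)** *All quasi-free Hadamard states are locally quasi-equivalent.*

*Suppose they hold. Let $D$ be as in Theorem 2(d), and let $X_1,X_2$ be smooth differential operators on $M$ of order at most one. Then $(X_1\otimes X_2)D$, restricted to the diagonal, is integrable over $\mathcal K\cap Z$ for every compact $\mathcal K\subset M$.*

Thus, under (W), the non-integrable divergence of the Wick square and of the canonical stress tensor at the wall is the same in all Hadamard states.

Condition (W) holds for **every** Dirichlet system, by extension by zero and Weyl's law. It holds for every $V$ when $\Omega$ is Lipschitz, by Sobolev extension. It fails for Neumann conditions on suitable bounded "rooms and passages" domains, where $H^1\to L^2$ is not compact [HSS]. On those domains Hadamard states exist, but Verch's theorem fails at the wall.

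**Corollary 4.** *Let $\Omega$ be relatively compact and assume (W). Suppose the system agrees for $t\ll0$ and for $t\gg0$ with stationary systems satisfying (St). Then the in- and out-vacuum representations are unitarily equivalent, and the expected number of created particles is finite.*

## 3. Weighted estimates

**Lemma 5.** *Let $T$ be smooth and real near a compact set $\mathcal K\subset M$, with $dT$ timelike and $\dot T=\partial_tT>0$. There is $c>0$ such that, for all large $\gamma$ and all $u\in\mathcal D$ supported in $\mathcal K$,*
$$\operatorname{Re}\mathcal S(u,e^{-2\gamma T}\partial_t\bar u)\ge c\gamma\,\mathcal I,\qquad \mathcal I:=\int_Ze^{-2\gamma T}\big(|du|^2+\gamma^2|u|^2\big)\,dt\,dx .$$

*Proof.* We may take $u$ real. Put $\psi=e^{-\gamma T}$. We integrate by parts in $t$ only, so the wall produces no boundary term. The metric part of $\mathcal S(u,\psi^2\dot u)$ becomes
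$$\gamma\int_Z\psi^2\big[\dot T\,g^{-1}(du,du)-2\dot u\,g^{-1}(du,dT)\big]d\mathrm{vol}_g+O\Big(\int_Z\psi^2|du|^2\Big).$$
The bracket is twice the massless stress tensor of $u$, evaluated on the future timelike vectors $\partial_t$ and $-\nabla T$. It is therefore at least $c|du|^2$.

The identity $\int\partial_t(\psi^2u^2)=0$ gives $\gamma\|\psi u\|_{L^2}\le C\|\psi\dot u\|_{L^2}$. So the metric part is at least $c\gamma\mathcal I$ for large $\gamma$. The potential contributes $O(\mathcal I)$.

By (R1),
$$r_t(u,\psi^2\dot u)=r_t(\psi u,\partial_t(\psi u))+\gamma\,r_t(\dot T^{1/2}\psi u,\dot T^{1/2}\psi u).$$
Note that $\int\|\psi u\|_V^2dt\le C\mathcal I$. The first term therefore integrates to $-\frac12\int\dot r_t(\psi u,\psi u)\,dt=O(\mathcal I)$. By (R2), the integral of the second is at most $C\gamma(\epsilon+C_\epsilon\gamma^{-2})\mathcal I$ in modulus. Choose $\epsilon$ small and then $\gamma$ large. ∎

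**The frozen problem.** Fix a compact set $K\subset\Sigma$ and a compact interval $I$. Choose a real $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(t)=t$ near $I$. Replace the coefficients of $g,q,r$ at time $t$ by their values at time $\vartheta(t)$. Regard $P$ as mapping $V_K$-valued functions to $(V_K)^*$-valued functions.

The coefficients are now independent of $t$ outside a bounded interval. So the proof of Lemma 5 applies with $T=t$ on all of $\mathbb R\times K$, with uniform constants.

Put $P_\gamma=e^{-\gamma t}Pe^{\gamma t}$ and $\nabla_\gamma v=(v,\dot v+\gamma v)$, with values in $Y=V_K\oplus H$. We identify functions of $\tau$ with Fourier multipliers, so $z=\gamma-i\tau$ is the operator $\partial_t+\gamma$.

There is a family $\Gamma(t)$ of bounded operators on $Y$, independent of $\gamma$, with
$$\langle P_\gamma v,\bar y\rangle=(\nabla_{-\gamma}y\,|\,\Gamma\nabla_\gamma v)_{L^2(\mathbb R;Y)}.$$
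It is a constant plus a function $\Gamma_1\in C_c^\infty$. Hence $\eta(\sigma)=\|\hat\Gamma_1(\sigma)\|/2\pi$ decreases rapidly.

Lemma 5, applied to $u=e^{\gamma t}v$, gives $c_0>0$ and $\gamma_0\ge1$ such that
$$\operatorname{Re}(\nabla_{-\gamma}zv\,|\,\Gamma\nabla_\gamma v)\ge c_0\gamma\|\nabla_\gamma v\|_{L^2}^2\qquad(\gamma\ge\gamma_0). \tag{3}$$
By density, (3) holds for all $v\in H^\infty(\mathbb R;V_K)=\bigcap_sH^s(\mathbb R;V_K)$.

**Lemma 6.** *Let $\gamma\ge\gamma_0$. Let $m(\tau)>0$ be continuous, with $m$ and $1/m$ polynomially bounded. Suppose there is a function $\alpha$ with*
$$|z(\tau)|\,\Big|\frac{m(\tau)}{m(\sigma)}-1\Big|\le\alpha(\tau-\sigma),\qquad\int\alpha\,\eta\le\frac{c_0\gamma}2. \tag{4}$$
*Then $\|mv\|_{L^2}\le\frac2{c_0\gamma}\|zmP_\gamma v\|_{L^2}$ for all $v\in H^\infty(\mathbb R;V_K)$.*

*Proof.* Apply (3) to $y=mv$ and commute $m$ through $\Gamma$:
$$c_0\gamma\|\nabla_\gamma y\|^2\le|\langle P_\gamma v,\overline{zmy}\rangle|+\big|(\nabla_{-\gamma}y\,|\,\bar z[\Gamma,m]m^{-1}\nabla_\gamma y)\big|.$$
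The first term is at most $\|zmP_\gamma v\|\,\|y\|$.

The operator $\bar z[\Gamma,m]m^{-1}$ has Fourier kernel
$$\frac1{2\pi}\,\bar z(\tau)\,\hat\Gamma_1(\tau-\sigma)\Big(1-\frac{m(\tau)}{m(\sigma)}\Big).$$
By (4) and Young's inequality, its norm is at most $c_0\gamma/2$. Since $\|\nabla_{-\gamma}y\|=\|\nabla_\gamma y\|\ge\|y\|$, the claim follows. ∎

We use two families of weights.

**Weights that separate the two signs of the frequency.** Let $m=(|z|/\gamma)^a$ for $\tau\ge0$ and $m=(|z|/\gamma)^b$ for $\tau\le0$. Put $s=\max(|a|,|b|)$ and $\delta=|\tau-\sigma|$. Then $|m'|\le sm/|z|$, and for $\zeta$ between $\sigma$ and $\tau$,
$$|z(\tau)|\le(1+\delta)|z(\zeta)|,\qquad m(\zeta)\le(1+\delta)^{2s}m(\sigma).$$
So we may take $\alpha=s(1+\delta)^{2s+2}$. This does not depend on $\gamma$, so (4) holds for large $\gamma$. Treating negative $\gamma$ by time reversal, we obtain
$$\|v\|_{a,b}\le C_{a,b,\gamma}\|P_\gamma v\|_{a+1,b+1}\qquad(|\gamma|\ge\gamma_{a,b}). \tag{5}$$

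**Weights that separate low from high frequencies.** Fix $R>1$ and $N\ge1$. For large $\lambda$ put
$$m=\min\{R,\max(1,|\tau|/\lambda)\}^{\ell},\qquad\ell=N\log\lambda,\qquad\gamma=C_0\ell, \tag{6}$$
where $C_0=\frac2{c_0}\big(1+8\int|\sigma|\eta(\sigma)\,d\sigma\big)$. Note that $C_0$ does not depend on $R$ or $N$.

We check (4) for large $\lambda$. We may assume $m(\tau)\neq m(\sigma)$. Then $\max(|\tau|,|\sigma|)>\lambda$ and $\min(|\tau|,|\sigma|)<R\lambda$.

- If $\delta\le\sqrt\lambda$, then $|\tau|\ge\lambda/2$, $|z(\tau)|\le2|\tau|$ and $|\log(m(\tau)/m(\sigma))|\le2\ell\delta/|\tau|\le1$. So we may take $\alpha=8\ell\delta$.
- If $\delta>\sqrt\lambda$, then $|z(\tau)|\le(R+2)\delta^2$ and $|m(\tau)/m(\sigma)-1|\le R^\ell\le\delta^{2N\log R}$. We take $\alpha$ to be the product of these two bounds.

Since $\eta$ decreases rapidly, the second range contributes $o(1)$ to $\int\alpha\eta$ as $\lambda\to\infty$. Hence (4) holds.

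## 4. Proof of Theorem 1

We treat $G_+$. Time reversal then gives $G_-$.

**Step 1: solving the frozen problem.** For $u\in C^2(\mathbb R;V_K)$ put
$$e(t)=(\rho\dot u,\dot{\bar u})+\mathfrak a_t(u,\bar u)+c\|u\|_H^2\ \asymp\ \|\dot u\|_H^2+\|u\|_V^2 .$$
Pair (1) with $\dot{\bar u}$. The term $(\dot u,B\dot{\bar u})-(B\dot u,\dot{\bar u})$ is imaginary, so
$$|\dot e|\le C_1e\quad\text{on intervals where }Pu=0. \tag{7}$$

Let $f\in\mathcal T$ and $s\ge3$, and take $\gamma>C_1/2$ large. The transpose of $P_\gamma$ is $P_{-\gamma}$, and (5) gives $\|y\|_{-s-1}\le C\|P_{-\gamma}y\|_{-s}$. By Hahn–Banach there is $v\in H^s(\mathbb R;V_K)$ with $P_\gamma v=e^{-\gamma t}f$.

Then $u=e^{\gamma t}v$ solves $Pu=f$, and $e(t)=O(e^{2\gamma t})$ as $t\to-\infty$. By (7), $u$ vanishes before the source is switched on. Inequality (7) also gives uniqueness of such solutions. So $u$ is independent of $s$ and $\gamma$, and is smooth in $t$.

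For large $t$ the coefficients are constant, so (7) applies there to every $\partial_t^ku$. Hence $e^{-\gamma t}u\in H^\infty(\mathbb R;V_K)$ for all $\gamma>C_1/2$.

**Step 2: local uniqueness.** Let $F=\operatorname{supp}u$ and $p\in F\setminus\operatorname{supp}f$. Let $T$ be smooth near $p$, with $dT(p)$ timelike and $\dot T(p)>0$. We claim that $T|_F$ has no local minimum at $p$.

Suppose it has one. Add $|\cdot-p|^2-T(p)$ to $T$ in a chart, so that the minimum is strict and equals $0$. Let $\zeta$ be a cutoff with small support that equals $1$ near $p$.

Then $P(\zeta u)$ vanishes near $p$ and outside $F\cap\operatorname{supp}\zeta$. So it is supported in $\{T\ge2\delta\}$ for some $\delta>0$, and
$$|\mathcal S(\zeta u,e^{-2\gamma T}\partial_t(\zeta\bar u))|\le C\gamma e^{-2\gamma\delta}.$$
Lemma 5 with $\gamma\to\infty$ gives $\zeta u=0$ on $\{T<\delta\}$. This contradicts $p\in F$.

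**Step 3: causal support.** We use the weak invariance theorem [CLSW, Ch. 4, §2]:

> Let $F\subset\mathbb R^d$ be closed. Let $\mathcal C$ be a bounded upper semicontinuous multifunction with nonempty compact convex values. Suppose $\min_{X\in\mathcal C(p)}\nu\cdot X\le0$ whenever $p$ is a point of $F$ nearest to $p+\nu$. Then from every point of $F$ there starts a Lipschitz curve in $F$ with $\dot p\in\mathcal C(p)$ almost everywhere.

Work in a small closed coordinate ball disjoint from $\operatorname{supp}f$, and intersect $F$ with it. In the open ball, let $\mathcal C(p)$ be the set of causal vectors $X$ with $dt(X)=-1$. (In a boundary chart, first extend the metric smoothly.) Elsewhere let $\mathcal C(p)$ be a large ball centred at $0$.

If the hypothesis failed at $p$, the function $T=|\cdot-p-\nu|^2$ would contradict Step 2. So a past-directed causal curve in $F$ starts from each point of $F\setminus\operatorname{supp}f$.

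Such curves are uniformly Lipschitz, because $F\subset\mathbb R\times K$. They can be continued until they meet $\operatorname{supp}f$. They must meet it, because $F$ is empty at early times. Thus $F\subset J^+(\operatorname{supp}f)$ for the frozen metric.

**Step 4: the original problem.** Let $f\in\mathcal T_{\mathcal K}$. Choose $I$ with $\mathcal K\subset I\times\Sigma$. Let $K$ be a compact neighbourhood of the projection of $J^+(\mathcal K)\cap(I\times\Sigma)$ to $\Sigma$.

For $t\in I$, the solution $u(t)$ is supported in the interior of $K$. By locality of $P$, it solves the original equation there, tested against all of $V$. By (7), these solutions are unique and patch together as $I$ grows. This defines $G_+f$.

From (5), for $\chi\in C_c^\infty(\mathbb R)$ and all real $a,b$,
$$\|\chi G_\pm f\|_{a,b}\le C\|f\|_{a+1,b+1}\qquad(f\in\mathcal T_{\mathcal K}). \tag{8}$$

**Step 5: the algebra.** We have $\langle f,G_+h\rangle=\mathcal S(G_-f,G_+h)=\langle h,G_-f\rangle$, so $E$ is antisymmetric. If $Ef=0$, then $G_+f=G_-f\in\mathcal D$, so $f\in P\mathcal D$. Conversely, $G_\pm Pu=u$ for $u\in\mathcal D$. Causality follows from the support property.

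A causally convex open set $O\subset Z$ is globally hyperbolic by (G1) and (G2). For $f\in C_c^\infty(O)$, the distribution $G_\pm f|_O$ solves $(-\Box_g+q)u=f$ and is supported in $J_O^\pm(\operatorname{supp}f)$. Uniqueness of such solutions [BGP, Thm 3.1.1] gives F-locality.

Let $\theta(t)$ be a smooth real function that passes from $0$ to $1$ inside a given open interval $I_0$. Define
$$\Theta f=f-P\big(\theta G_-f+(1-\theta)G_+f\big)=-[P,\theta]Ef. \tag{9}$$
Then $\phi(\Theta f)=\phi(f)$, and $\Theta$ maps $\mathcal T_{\mathcal K}$ into $\mathcal T_{\mathcal K'}$ for a compact set $\mathcal K'\subset I_0\times\Sigma$. This is the time-slice property. ∎

If $\chi=1$ near $\operatorname{supp}\dot\theta$, then (8) and (9) give
$$\|\Theta f\|_{a,b}\le C\|\chi Ef\|_{a+1,b+1}\le C'\|f\|_{a+2,b+2}\qquad(f\in\mathcal T_{\mathcal K}). \tag{10}$$
Since $\phi(\Theta f)=\phi(f)$, this proves the following propagation result.

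**Lemma 7.** *If a state satisfies (H) for all compact subsets of one open slab $I_0\times\Sigma$, then it is Hadamard.*

The next lemma says that, up to rapidly decreasing errors, a wall changes frequencies only by a bounded factor in bounded time. Write $e_\tau(t)=e^{-i\tau t}$.

**Lemma 8.** *For $I=[-L,L]$ and compact $K_0\subset\Sigma$ there is $R_0$ with the following property. For all $\chi,\chi'\in C_c^\infty(I)$ and all $N$,*
$$|E(\chi e_\tau\xi,\chi'e_{\tau'}\xi')|\le C\langle\tau\rangle^{-N}\|\xi\|\|\xi'\|\qquad(|\tau|\ge R_0|\tau'|,\ \ \xi,\xi'\in V^*_{K_0}).$$

*Proof.* It suffices to treat $G_+$, unit vectors $\xi,\xi'$, and large $|\tau|$. Use the frozen problem of Step 4 for $\mathcal K=I\times K_0$. Use the weight (6) with
$$R=e^{2C_0L+1},\qquad\lambda=\frac{|\tau|}{2R},\qquad R_0=4R .$$
Then $|\tau'|\le\lambda/2$. Since $m$ is even, Lemma 6 bounds the pairing by
$$C\,\|m^{-1}(e^{\gamma t}\chi e_\tau)\|_{L^2}\ \|zm(e^{-\gamma t}\chi'e_{\tau'})\|_{L^2}.$$

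For every $j$, the Fourier transforms of $e^{\gamma t}\chi$ and $e^{-\gamma t}\chi'$ are $O(\gamma^je^{\gamma L}\langle\sigma\rangle^{-j})$. Here $\gamma=O(\log\lambda)$, while $e^{\gamma L}$ and $R^\ell$ are fixed powers of $\lambda$. So frequencies at distance more than $\lambda/2$ from $\tau$ contribute $O(\lambda^{-\infty})$ to the first norm. The same holds for $\tau'$ and the second norm.

Within distance $\lambda/2$ of $\tau$ we have $m=R^\ell$. Within that distance of $\tau'$ we have $m=1$ and $|z|\le2\lambda$. The pairing is therefore
$$O(\lambda R^{-\ell}e^{2\gamma L})=O(\lambda e^{-\ell})=O(\lambda^{1-N}).$$
Since $N$ is arbitrary and $R$ does not depend on it, the lemma follows. ∎

## 5. Proof of Theorem 2

### Part (c)

Let $\Phi(f)$ be the vector obtained by applying $\phi(f)$ to the GNS vector. Then $\omega_2(f,h)=(\Phi(\bar f)|\Phi(h))$. For $\xi\in V_K^*$ and $\chi\in C_c^\infty(\mathbb R)$, condition (H) gives
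$$\|\Phi(\chi e_\tau\xi)\|\le\begin{cases}C\langle\tau\rangle^a\|\xi\|,&\tau\ge0,\\ C_N\langle\tau\rangle^{-N}\|\xi\|,&\tau\le0,\ \text{for every }N.\end{cases} \tag{11}$$

On $Z$, $\Phi$ is a Hilbert-space-valued distribution that solves the Klein–Gordon equation. By microlocal elliptic regularity, its wavefront set (in the sense of [SVW]) consists of null covectors. These have $k(\partial_t)\ne0$.

Apply (11) with $\xi=\psi(x)e^{-i\mathbf k\cdot x}$, where $\psi$ is a cutoff in a chart of $\Omega$. These $\xi$ are bounded in $V^*$ uniformly in $\mathbf k$. So covectors with $k(\partial_t)<0$ are excluded, and $WF(\Phi)\subset\mathcal N^-$. Cauchy–Schwarz then gives
$$WF(\omega_2)\subset(\mathcal N^+\cup0)\times(\mathcal N^-\cup0).$$

The transposed kernel $\omega_2^T$ satisfies the same inclusion with the signs exchanged, so the two wavefront sets are disjoint. Since $iE=\omega_2-\omega_2^T$, the set $WF(E)$ is their union.

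By Lemma 8 and antisymmetry, $WF(E)$ has no point over $\mathcal K\times\mathcal K$ with $|k(\partial_t)|>R_0|k'(\partial_t)|$ or $|k'(\partial_t)|>R_0|k(\partial_t)|$. In particular neither covector can vanish. This proves the formula and the frequency bound.

On $O$, the set $WF(E)$ is the null geodesic relation [DH], by Theorem 1. Radzikowski's condition follows.

### Part (d)

The kernel $D$ is symmetric and $WF(D)\subset\mathcal N^+\times\mathcal N^-$. So $WF(D)$ is empty.

Consider $D(\chi e_\tau\xi,\chi e_\sigma\xi')$ with $\chi$ real. By symmetry we may assume $|\tau|\ge|\sigma|$. If $\tau>0$, Cauchy–Schwarz and (11) give rapid decay in $\tau$, because the first argument is conjugated. If $\tau<0$, exchange the arguments first. Thus, for every $N$,
$$|D(\chi e_\tau\xi,\chi e_\sigma\xi')|\le C_N\langle\tau\rangle^{-N}\langle\sigma\rangle^{-N}\|\xi\|\|\xi'\|.$$

If $\chi=1$ on the time projection of $\mathcal K$, then every $f\in\mathcal T_{\mathcal K}$ satisfies
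$$f=\frac1{2\pi}\int\chi e_\tau\hat f(\tau)\,d\tau, \tag{12}$$
with convergence in every Sobolev norm. Inserting (12) for $f$ and $h$ gives (2).

### Part (b)

For smooth spatially compact $u,v$, put $\varepsilon_t(u|v)=(\rho\dot{\bar u},\dot v)+\mathfrak a(\bar u,v)$. By (1), at each time,
$$\frac d{dt}\varepsilon_t(u|v)=\langle P\bar u,\dot v\rangle+\langle Pv,\dot{\bar u}\rangle. \tag{13}$$
On $\mathrm{Sol}=E\mathcal T$ this form is conserved, and by (St) it is an inner product. Let $\mathcal E$ be the completion.

The translations $u\mapsto u(\cdot+s)$ extend to a strongly continuous unitary group $e^{-is\mathfrak h}$ on $\mathcal E$. The invariant dense subspace $\mathrm{Sol}$ is a core for $\mathfrak h$. Complex conjugation anticommutes with $\mathfrak h$.

By (St), the formula $(u|\iota_0\xi)=\langle\xi,\bar u(0)\rangle$ defines bounded maps $\iota_0:V_K^*\to\mathcal E$. Put
$$\iota f=\int e^{it\mathfrak h}\iota_0f(t)\,dt,\qquad\text{so that}\qquad(u|\iota f)=\langle f,\bar u\rangle\quad(u\in\mathrm{Sol}).$$
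The map $\iota$ commutes with conjugation and vanishes on $P\mathcal D$.

Integrate (13) with $u\in\mathrm{Sol}$ and $v=G_+f$. Since $Ef=-G_+f$ at late times, we get $(u|Ef)=\langle\dot f,\bar u\rangle$. Hence
$$Ef=\iota\dot f=-i\mathfrak h\,\iota f,\qquad iE(\bar f,h)=(\iota f|\mathfrak h\,\iota h).$$

Let $F_\beta(s)=s/(1-e^{-\beta s})$ for $0<\beta<\infty$, and $F_\infty(s)=\max(s,0)$. Define
$$\omega_2(\bar f,h)=(\iota f\,|\,F_\beta(\mathfrak h)\,\iota h).$$
This form is positive. It has the correct commutator because $F_\beta(s)-F_\beta(-s)=s$. So it defines a time-invariant quasi-free state.

For $\beta<\infty$, the identity $F_\beta(-s)=e^{-\beta s}F_\beta(s)$ gives the KMS condition. For $\beta=\infty$, the one-particle Hamiltonian is positive, so the state is a ground state.

To prove (H), note that $\iota(\chi e_\tau\xi)=\hat\chi(\mathfrak h-\tau)\iota_0\xi$. The quantity $\sup_sF_\beta(s)^{1/2}|\hat\chi(s-\tau)|$ is $O(\langle\tau\rangle^{1/2})$, and it decreases rapidly as $\tau\to-\infty$. So (12) gives (H) with $a=2$.

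It remains to show that the ground state is pure. The image under $\iota$ of the real test functions contains all real elements of $\mathrm{Sol}$. Let $y\in\operatorname{dom}\mathfrak h$ lie in the spectral subspace $\mathfrak h>0$. It is the positive spectral part of $y+\bar y$, which is a graph-norm limit of real elements of $\mathrm{Sol}$. So the vectors $F_\infty(\mathfrak h)^{1/2}\iota f$, with $f$ real, are dense in that subspace. This is the criterion for purity [KW, App. A].

### Part (a)

Choose a complete Riemannian metric $k_0$ on $\Sigma$ and put $g_0=-dt^2+k_0$. Since $\partial_t$ is $g$-timelike, we can take $k_0$ so large that every $g_0$-causal vector over $[-1,0]\times\Sigma$ is $g$-causal.

Let $\theta(t)\in[0,1]$ be smooth, with $\theta=0$ for $t\le-1$ and $\theta=1$ for $t\ge0$. Keep $\Omega$ and $V$, and set
$$g'=\theta g+(1-\theta)g_0,\qquad q'=\theta q+1-\theta,\qquad r'=\theta r .$$

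Condition (G1) is convex and forces Lorentzian signature, so $g'$ satisfies it. For $t\ge-1$, every $g'$-causal vector is $g$-causal. For $t\le-1$ we have $g'=g_0$, with $k_0$ complete. So (G2) holds, and we have a Casimir system.

Suppose two systems agree on an open slab. By uniqueness in Theorem 1, for test functions in that slab they have the same form $E$ and the same kernel of $E$. The time-slice property then gives an isomorphism of the two symplectic spaces, and hence of the algebras. It preserves purity and quasi-freeness. By Lemma 7 it also preserves the Hadamard property.

The system with data $(g_0,\ q=1,\ r=0)$ satisfies (St). Transport its ground state to the primed system through $t<-1$, and then to the original system through $t>0$. ∎

## 6. Proof of Theorem 3

Put $\mu_\omega(f)^2=\omega_2(\bar f,f)+\omega_2(f,\bar f)$. By Cauchy–Schwarz,
$$|E(h,f)|\le\mu_\omega(h)\mu_\omega(f). \tag{14}$$
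So $\mu_\omega$ is a norm on $\mathcal T/P\mathcal D$.

We use the theorem of Araki and Yamagami [AY]. Two quasi-free states $\omega,\omega'$ are quasi-equivalent on the algebra of $\mathcal T_{\mathcal K}$ if and only if $\mu_\omega$ and $\mu_{\omega'}$ are equivalent there and $Q^{1/2}-Q'^{1/2}$ is Hilbert–Schmidt. Here $Q,Q'\ge0$ represent $\omega_2(\bar f,h)$ and $\omega_2'(\bar f,h)$ on the $\mu_\omega$-completion. This has two consequences.

- It is *sufficient* that the norms be equivalent and that $Q-Q'$ be trace class. This follows from the inequality $\|Q^{1/2}-Q'^{1/2}\|_{\rm HS}^2\le\operatorname{tr}|Q-Q'|$ of [PS].
- It is *necessary* that $Q-Q'$ be Hilbert–Schmidt.

### (W) implies (Q)

Fix $\mathcal K$, and fix $\theta,\chi$ as in (10). Choose $K$ such that $Ef(t)\in V_K$ for all $f\in\mathcal T_{\mathcal K}$ and all $t$ near $\operatorname{supp}\chi$.

**Equivalence of norms.** In (14) take $h=\chi\psi h_1$, where $h_1\in C_c^\infty(\mathbb R;V^*)$ is arbitrary and $\psi\in C_c^\infty(\Sigma)$ equals $1$ near $K$. Condition (H) gives $\mu_\omega(h)\le C\|h_1\|_a$ for some $a$. By duality,
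$$\|\chi Ef\|_{-a}\le C\mu_\omega(f)\qquad(f\in\mathcal T_{\mathcal K}). \tag{15}$$

We have $D(f,h)=D(\Theta f,\Theta h)$. So (2), (10) and (15) give $|D(f,h)|\le C\mu_\omega(f)\mu_\omega(h)$, and hence $\mu_{\omega'}\le C\mu_\omega$. Exchanging the two states gives the reverse bound.

**The trace-class property.** By (W) and the min–max principle, the embedding $V_K\to H$ lies in the Schatten class $\mathfrak S_{2k}$ for some integer $k$. So does its transpose $H\to(V_K)^*$.

For large $c$, the operator $A+c:V_K\to(V_K)^*$ is invertible for $t$ near $\operatorname{supp}\chi$, with inverse smooth in $t$. By (1), the solution $u=Ef$ satisfies there
$$u=\mathcal Lu,\qquad\mathcal L=(A+c)^{-1}\big(c-\partial_t\rho\,\partial_t+\partial_tB-B^T\partial_t\big).$$

This $\mathcal L$ is a differential operator in $t$. Each term in its coefficients factors through the embedding or its transpose. So the coefficients are smooth with values in $\mathfrak S_{2k}(V_K)$. By Hölder's inequality for Schatten classes, $\mathcal L^k$ has smooth Hilbert–Schmidt coefficients. Therefore
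$$\Theta f=\Xi(\chi Ef),\qquad\Xi=-[P,\theta]\mathcal L^k=\sum_{j\le2k+1}\partial_t^j\circ\Xi_j(t),$$
with $\Xi_j\in C_c^\infty(\mathbb R;\mathfrak S_2(V_K,V^*))$.

For every $s$, the map $\Xi:H^s(\mathbb R;V_K)\to H^{-N}(\mathbb R;V^*)$ is Hilbert–Schmidt once $N$ is large. Indeed,
$$\iint\langle\tau\rangle^{2(j-N)}\,\|\hat\Xi_j(\tau-\sigma)\|_{\rm HS}^2\,\langle\sigma\rangle^{-2s}\,d\tau\,d\sigma<\infty .$$

By (15), $\Theta$ is then Hilbert–Schmidt from $(\mathcal T_{\mathcal K},\mu_\omega)$ to $H^{-N}(\mathbb R;V^*)$. By (2), $D$ is a bounded form on the closure of its range. So $D=D(\Theta\,\cdot,\Theta\,\cdot)$ is trace class relative to $\mu_\omega$. This proves (Q).

### Integrability up to the wall

By (8), $\|\chi Ef\|_{-2}\le C\|f\|_{-1}$. The preceding argument therefore shows that $D$ is also trace class on $(\mathcal T_{\mathcal K},\|\cdot\|_{-1})$.

Let $U=Z\cap\operatorname{int}\mathcal K$. Each $X_i$ maps $H^1(\mathbb R;V)$ boundedly into $L^2(U)$. So $\|X_i^Tf\|_{-1}\le C\|f\|_{L^2}$ for $f\in C_c^\infty(U)$. Hence the smooth kernel $\mathsf D=(X_1\otimes X_2)D$ defines a trace-class operator on $L^2(U)$.

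For $\psi\in C_c^\infty(U)$,
$$\Big|\int\psi(p)\,\mathsf D(p,p)\,d\mathrm{vol}_g\Big|=|\operatorname{tr}(\psi\mathsf D)|\le\|\psi\|_\infty\operatorname{tr}|\mathsf D| .$$
So the diagonal is in $L^1(U)$. Since $\mathcal K$ is arbitrary, the claim follows.

### (Q) implies (W)

Suppose (W) fails for $K$. We construct quasi-free Hadamard states $\omega,\omega'$ whose difference is not Hilbert–Schmidt relative to $\mu_\omega$ on some $\mathcal T_{\mathcal K}$.

This property persists when the test space is enlarged. By (9), the isomorphisms in the proof of Theorem 2(a) map each $\mathcal T_{\mathcal K}$ into some $\mathcal T_{\mathcal K'}$, modulo $P\mathcal D$. So it suffices to treat the system $(g_0,\ q=1,\ r=0)$, and we may take $k_0$ as the auxiliary metric.

Then $P=\partial_t^2+\Lambda^2$, where $\Lambda\ge1$ is the self-adjoint operator on $H$ with domain $V$ and $\|\Lambda v\|_H=\|v\|_V$. Let $\omega$ be the ground state.

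Since (W) fails, there are $\lambda_j\ge2^j$ and finite-dimensional subspaces $L_j\subset V_K$ with
$$\dim L_j\ge\lambda_j^{\,j},\qquad\|\Lambda v\|_H\le\lambda_j\|v\|_H\quad(v\in L_j).$$
The function $F=\sum_j\lambda_j^{-j/8}\mathbf 1_{[0,2\lambda_j]}$ decreases rapidly, because $\sum_j(2\lambda_j)^N\lambda_j^{-j/8}<\infty$ for every $N$. Define
$$\Psi f=\int F(\Lambda)\cos(t\Lambda)f(t)\,dt\in H,\qquad\Delta(f,h)=(\Psi f,\Psi h).$$

The map $t\mapsto F(\Lambda)\cos(t\Lambda)$ is smooth with values in the bounded operators $V^*\to H$. So $\|\Psi f\|_H\le C_N\|f\|_{-N}$ on each $\mathcal T_{\mathcal K}$, for every $N$. Integration by parts shows that $\Psi$ vanishes on $P\mathcal D$. The form $\Delta$ is real, symmetric and positive. Hence $\omega_2'=\omega_2+\Delta$ is the two-point function of a quasi-free Hadamard state.

Take a smooth $\chi\ge0$ supported in $[-\frac12,\frac12]$ with $\int\chi=1$. For $v\in L_j$ put $f_v(t)=\lambda_j\chi(\lambda_jt)v$. All these test functions are supported in $\mathcal K=[-1,1]\times K$.

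For $0\le s\le2\lambda_j$ we have $\int\cos(ts)\lambda_j\chi(\lambda_jt)\,dt\ge\cos1$. Chebyshev's inequality gives $\|\mathbf 1_{[0,2\lambda_j]}(\Lambda)v\|_H^2\ge\frac34\|v\|_H^2$. Using also (H) with $a=b=2$, we get
$$\Delta(\bar f_v,f_v)\ge c\lambda_j^{-j/4}\|v\|_H^2,\qquad\mu_\omega(f_v)^2\le C\lambda_j^5\|v\|_H^2,$$
with $c,C$ independent of $j$.

The first bound shows that $v\mapsto f_v$ is injective modulo $P\mathcal D$. So the squared Hilbert–Schmidt norm of $\Delta$ relative to $\mu_\omega$ is at least
$$c'\,(\dim L_j)\,\lambda_j^{-j/2-10}\ \ge\ c'\lambda_j^{\,j/2-10}$$
for every $j$. It is therefore infinite, and (Q) fails. ∎

### Proof of Corollary 4

The in- and out-vacua are pure, quasi-free and Hadamard, by Theorem 2(b) and Lemma 7. By the time-slice property, the whole Weyl algebra is generated by test functions supported in the compact set $[-1,1]\times\overline\Omega$. So Theorem 3 shows that the two states are quasi-equivalent on the whole algebra.

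Their representations are irreducible, hence unitarily equivalent. By Shale's theorem [Sh], the antilinear part of the Bogoliubov transformation is Hilbert–Schmidt. Its squared Hilbert–Schmidt norm is the expected number of created particles. ∎
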